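# Rare samples of the Sherrington–Kirkpatrick model: a proof of the two-group formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** I consider the rare samples of the Sherrington–Kirkpatrick model whose thermal energy differs extensively from the typical one. For every $T\ge T_c$ I prove a full large-deviation principle with an explicit rate function, and I show that the two-group replica formula proposed by Rizzo is exact for every value of the bias. Below $T_c$ the formula is proved for large enough bias. Above $T_c$ the rate function is discontinuous and non-convex, so it cannot be obtained by a Legendre transform, and its jump is computed in closed form. At $T_c$ the predicted $3/2$ law is established together with its constant.

---

In a disordered system a thermal average is itself a random variable, and an exponentially small fraction of the samples gives it an atypical value. Rizzo [1] proposed to compute this fraction by means of two groups of $M$ and $-M$ replicas. For the energy of the Sherrington–Kirkpatrick (SK) model he obtained a generating function with three order parameters, a line of first-order transitions above $T_c$, and a $3/2$ law at $T_c$. The computation exchanges limits and rests on an ansatz, and its range of validity was left open. To my knowledge these predictions have not been proved. Rigorous results concern upper deviations of the free energy [2–4] and of the ground state [5], and typical fluctuations at $T_c$ [6]. They do not determine the large deviations of a temperature derivative.

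In this paper I solve the problem for all $T\ge T_c$, and in the far tail for $T<T_c$. The proof counts solutions of the Thouless–Anderson–Palmer (TAP) equations in the manner of Bray and Moore [7]. The link between the two-group ansatz and weighted counts of such solutions is known in physics [8]. Rigorous Kac–Rice estimates were given in [9], and the TAP representation of the free energy in [10] and, at every exponential rate, in [4]. Counts of isolated solutions were turned into probabilities in [3,11], and averaging conditionally on a solution goes back to [12]. I prove the versions of these tools that are needed. The new difficulty is that a solution selected by its energy need not be the equilibrium state of its sample. The central step shows that the optimal solution is the equilibrium state.

Let $J$ be a GOE matrix, with variance $1/N$ off the diagonal and $2/N$ on it, and let $H(x)=x\cdot Jx/2$. The spins $\sigma\in\{\pm1\}^N$ have weight $e^{\beta H(\sigma)}/Z$. The diagonal only adds to $H$ an independent Gaussian constant of variance $1/2$, which does not affect the results. We study

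$$u_N=\frac{\langle H\rangle}{N},\qquad S(\lambda)=\lim_{N\to\infty}\frac1N\ln \mathbb E\,e^{N\lambda u_N}.\tag{1}$$

Both $u$ and $\lambda$ have the opposite sign to $e$ and $\lambda$ in [1].

Let $\mu$ be the law of a real field $h$ with finite non-zero second moment, and let an overline denote the average over $\mu$. Put $m=\tanh h$, $\chi=1-m^2$ and

$$q=\overline{m^2},\quad w=\frac{\overline{hm}}q,\quad s=\beta^2q,\quad c=\beta^2(1-q),\quad \Delta=w-c,\quad r=\frac{\overline{h^2}}s .\tag{2}$$

Note that $w>1$. With $\gamma_s$ the centered Gaussian law of variance $s$ and $D$ the relative entropy, define

$$U(\mu)=\frac\beta2+\frac{q(w-\beta^2)}{2\beta},\qquad I(\mu)=D(\mu\|\gamma_s)-\frac{\Delta^2}{4\beta^2},\qquad \Omega(u)=\inf_{U(\mu)\ge u}I(\mu)\tag{3}$$

for $u>\beta/2$. The two-group functional of [1], whose overlap parameter is our $s$, reads

$$\begin{aligned}\mathcal S_\lambda(s,a,b)={}&\frac{\beta\lambda}2-2a-\frac2{\beta^2}(a^2-as+bs)+\frac\lambda{\beta^3}\Big(2as-\frac{s^2}2-\frac{\lambda s^2}{4\beta}\Big)\\&+\ln\int\frac{dh}{\sqrt{2\pi s}}\exp\Big[-\frac{(h-2am)^2}{2s}+2bm^2\Big].\end{aligned}\tag{4}$$

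We will prove four statements.

**(i)** *Let $0<\beta\le1$. On $u>\beta/2$ the infimum in (3) is attained with $U=u$, and $\Omega$ is continuous and strictly increasing. Set $\Omega(\beta/2)=0$ and $\Omega=+\infty$ below $\beta/2$. Then $u_N$ obeys a large-deviation principle with speed $N$ and good rate function $\Omega$.*

**(ii)** *For $0<\beta\le1$ and every real $\lambda$,*
$$S(\lambda)=\max\Big\{\frac{\beta\lambda}2,\ \sup_{0<s<\beta^2}\ \sup_a\ \inf_b\ \mathcal S_\lambda(s,a,b)\Big\}.\tag{5}$$

**(iii)** *For $\beta<1$ the function $S$ has a first-order transition at some $\lambda_c>0$, and $\Omega$ jumps at the typical energy:*
$$\lim_{u\downarrow\beta/2}\Omega(u)=\Omega_0\equiv\frac{\beta^{-2}-\beta^2}4+\ln\beta>0.\tag{6}$$
*For $\beta=1$, as $x\downarrow0$ and $\lambda\downarrow0$,*
$$\Omega(\tfrac12+x)\sim\frac{4\sqrt2}3x^{3/2},\qquad S(\lambda)-\frac\lambda2\sim\frac{\lambda^3}{24}.\tag{7}$$

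**(iv)** *For $\beta>1$ there are $u_0$ and $\lambda_0$ such that $N^{-1}\ln\mathbb P(u_N\ge u)\to-\Omega(u)$ for $u>u_0$, and (5) holds for $\lambda>\lambda_0$.*

We start with the variational problem (3). The bounds $D(\mu\|\gamma_s)\ge(r-1-\ln r)/2$ and $w^2\le\beta^2r$ give

$$I\ge\frac{r-1-\ln r}2-\frac{\Delta^2}{4\beta^2}\ge\frac r4-\frac{1+\ln r}2-\frac{\beta^2}4,\qquad 2U-\beta\le q\sqrt r .\tag{8}$$

Thus on $\{I\le C,\ U\ge u\}$ the moment $\overline{h^2}$ is bounded and $q$ is bounded away from zero. Such bounds define a weakly compact set on which $q$ and $w$ are continuous and $I$ is lower semicontinuous, jointly in $(\beta,\mu)$. Hence minimizers exist and $\Omega$ is lower semicontinuous.

As $u\to\infty$, (8) gives $I\ge(1-o(1))u^2/q^2$, while Gaussian laws of variance $\beta^2$ and large mean give $\Omega(u)\le(1+o(1))u^2$. So minimizers have $q\to1$ and $w\to\infty$. For $\beta>1$ we choose $u_0$ so that they have $c<1$ and $w>1+2s$ when $u>u_0$, and we consider only such $u$. In all cases a minimizer $\mu$ has $c<1$ and $\Delta>0$.

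At fixed $q$ and $p=\overline{hm}$, a minimizer minimizes $D(\cdot\|\gamma_s)$ under two linear constraints. Since $\mu$ has a density, $(q,p)$ is interior to the set of attainable values. Therefore

$$\mu(dh)\propto\exp\big[(\alpha hm+\theta m^2/2)/s\big]\,\gamma_s(dh)\tag{9}$$

for some $\alpha$ and $\theta$. The constrained minimum of $D$ is smooth in $(q,p)$, with derivatives $\alpha/s$ in $p$ and $\theta/2s-(r-1)/2q$ in $q$. The energy $U=\beta(1-q)/2+p/2\beta$ is linear in $(q,p)$. Writing its Kuhn–Tucker multiplier as $\ell/\beta q$, we find

$$2\alpha=\Delta+\ell,\qquad\theta=\beta^2(r-1-\ell)-\Delta(w-s),\qquad\ell\ge0 .\tag{10}$$

Let $\nu[\cdot]$ denote the average over $\nu(dh)=m^2\mu(dh)/q$, and let Var and Cov refer to $\nu$. Introduce

$$\zeta=h/m,\quad z=\zeta-1,\quad\omega=\nu[z]=w-1,\quad V=\operatorname{Var}z,\quad g=\alpha+(\alpha\zeta+\theta)\chi .$$

These functions are even, and monotonicity will always refer to $h>0$. The function $z$ increases from zero, while $\chi$ and $\zeta\chi=2h/\sinh2h$ decrease. Integration by parts in (9) gives, for smooth even $\phi$ of polynomial growth,

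$$\nu[\phi(\zeta-g)]=\beta^2\,\overline{(m\phi)'} .\tag{11}$$

The choices $\phi=1,\zeta,g$ give

$$\nu[g]=\Delta,\qquad\nu[\zeta g]=\beta^2(r-1),\qquad\nu[g(\zeta-g)]=2\alpha\beta^2+\theta\beta^2\overline{\chi^2}-2s\Delta.\tag{12}$$

Eliminating $r$ and $\alpha$ with (10), and using $c+s=\beta^2$, we obtain

$$\theta\,\big(1-\beta^2\overline{\chi^2}\big)=\operatorname{Var}g.\tag{13}$$

Since $\alpha>0$ and $\beta^2\overline{\chi^2}\le c<1$, it follows that $\theta>0$. Thus $g$ is decreasing and $g\ge\alpha$.

Next take $\phi=z$, for which $(mz)'=m^2$. This yields

$$R\equiv\frac{\nu[zg]}\omega-\omega=\frac{V+\omega-s}\omega .\tag{14}$$

For $\beta>1$ we have $R>0$, because $\omega>2s$. For $\beta\le1$ we claim that

$$\omega R\ge sV/4>0.\tag{15}$$

This is clear if $\omega\ge s$, so suppose that $d=s-\omega>0$. Since $1-c\ge s$, (10) gives $\alpha\ge(\omega+s)/2$.

Take $\phi=1-1/\zeta$ in (11), for which $(m\phi)'=\chi\phi^2+m^2/\zeta^2$. With $y=\nu[1/\zeta]\ge1/(1+\omega)$ we get

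$$\omega\ge sy^2+\tfrac12(\omega+s)(1-y).$$

The right side increases with $y$ for $y\ge1/2$. If $\omega<2s/3$, then $y>3/5$, and the inequality gives $\omega\ge7s/10$, a contradiction. Hence $\omega\ge2s/3$.

Moreover $R\ge\alpha-\omega\ge d/2$, so $V=d+\omega R\ge d(1+s/3)$. Since $(1-s/4)(1+s/3)\ge1$, we conclude that $(1-s/4)V\ge d$, which is (15).

We will also use a comparison rule. Suppose that $W$ is even, $\nu[W]=1$, and $(mW)'/m^2$ is decreasing. Then $W/z$, being the average of this function over $[0,h]$ with weight $m^2$, is decreasing. So $W-z/\omega$ has zero mean and changes sign once, from positive to negative. Consequently

$$\nu[W\phi]\le\nu[z\phi]/\omega\quad\text{for increasing }\phi,\qquad\text{and in particular}\qquad\nu[Wg]\ge\omega+R.\tag{16}$$

Apply this to $W=(g(0)-g)/(\ell+\theta)$, for which $(mW)'/m^2=\chi(2\alpha\zeta+3\theta)/(\ell+\theta)$. If $\ell$ were zero, (13) would give $\nu[Wg]=\omega-c+\beta^2\overline{\chi^2}<\omega$, contradicting (16). Thus $\ell>0$, every minimizer has $U=u$, and $\Omega$ is strictly increasing. A small increase of $p$ shows that $\Omega$ is right-continuous, hence continuous.

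We now come to the central inequality. Define

$$\Phi(t)=\inf_\kappa\Big\{\overline{\ln2\cosh(th+\kappa m)}-\kappa tq\Big\}-\frac{t^2q\Delta}2+\frac{\beta^2}4(1-t^2q)^2 .\tag{17}$$

This will bound the free energy of the configurations that have overlap $tq$ with a TAP solution of type $\mu$. The function $\Phi$ is even. It is continuous on $|t|\le t_*=\overline{|m|}/q$, smooth inside this interval, and $-\infty$ outside. We claim that

$$\Phi(t)<\Phi(1)\qquad\text{for all }t\ne\pm1 .\tag{18}$$

Fix $0<t<t_*$ with $t\neq1$. Let $\kappa$ be the minimizer in (17), and put $x=\tanh(th+\kappa m)$, so that $\nu[x/m]=t$. For $h>0$ the difference $\tanh th-tm$ has the sign of $1-t$, so $\kappa$ has the sign of $t-1$.

The derivative of $x/m$ has the sign of $t\Theta(h)-\Theta(th+\kappa m)$, where $\Theta(h)=\sinh h\cosh h-h$. The function $\Theta$ is increasing, is convex on $h\ge0$, and vanishes at zero. Hence $x/m$ increases for $t<1$ and decreases for $t>1$. In both cases $W=(t+\kappa-x/m)/\kappa$ increases from zero, has $\nu[W]=1$, and satisfies

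$$\kappa\,(mW)'=x^2(t+\kappa\chi)-tm^2 .\tag{19}$$

Whenever $t+\kappa\ge0$, (19) shows that $(mW)'/m^2$ is decreasing, so (16) applies. Differentiating (17) gives

$$\Phi'(t)=-\kappa q\,[1+\operatorname{Cov}(W,z)]-sqt(1-t^2).\tag{20}$$

Using (11) with $\phi=W$, together with (19) and $\overline{x^2}=q(t^2+\kappa^2\operatorname{Var}W)$, this becomes

$$\Phi'(t)=-\kappa q\,\Big[\nu[Wg]-\omega+\beta^2\overline{x^2\chi}+st\kappa\operatorname{Var}W\Big].\tag{21}$$

For $t>1$ the bracket in (21) exceeds $R>0$, so $\Phi'(t)<0$.

Now let $t<1$ and $\beta\le1$, and suppose that $\Phi'(t)\le0$. Put $C_W=\operatorname{Cov}(W,z)\ge0$. Then (20) gives $|\kappa|(1+C_W)\le st(1-t^2)$. In particular $t+\kappa>0$, and (16) applies. The choices $\phi=W$ and $\phi=z$ in (16) give $\operatorname{Var}W\le C_W/\omega$ and $C_W\le V/\omega$. By (15), which also implies $\omega+V\ge s$,

$$st|\kappa|\operatorname{Var}W\le\frac{s^2}{4\omega}\frac{C_W}{1+C_W}\le\frac{s^2}{4\omega}\frac V{\omega+V}\le\frac{sV}{4\omega}\le R .$$

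The bracket in (21) is then positive, so $\Phi'(t)>0$, a contradiction.

For $t<1$ and $\beta>1$, set $\kappa=0$ in (17) and call the resulting upper bound $\Psi(t^2)$. It satisfies $\Psi(1)=\Phi(1)$ and $\Psi'(1)=0$. The product formula for $\cosh$ shows that $\Psi'''>0$. Since $h^2\chi\le m^2$, on $[0,1]$ we have

$$\Psi''\le\Psi''(1)=\tfrac14\overline{h^2\chi-hm}+\tfrac12sq\le\tfrac14q(2s-\omega)<0.$$

This completes the proof of (18).

We turn to the spin system. For $m\in[-1,1]^N$ let $q=|m|^2/N$. In the open cube the quantities (2) and (3) refer to the empirical law of the fields $h_i=\operatorname{artanh}m_i$. Let $\operatorname{ent}(m_i)$ be the entropy of a spin with mean $m_i$, and let

$$T_\beta(m)=\frac{\beta H(m)}N+\frac1N\sum_i\operatorname{ent}(m_i)+\frac{\beta^2}4(1-q)^2 .\tag{22}$$

Fix $\beta,\epsilon,K,L>0$. For large $N$, outside an event of probability $e^{-KN}$, the bound $\|J\|\le L$ implies the following two statements.

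**(A)** *$N^{-1}\ln Z\le\max_mT_\beta(m)+\epsilon$.*

**(B)** *For every $m$ with $c\le1$ there is a law $G$ on the spins such that*
$$\beta\langle H\rangle_G+\operatorname{Ent}G\ge N(T_\beta(m)-\epsilon),\qquad\big\|\langle(\sigma-m)(\sigma-m)^{\mathsf T}\rangle_G\big\|_F\le\epsilon N.$$
*In particular $N^{-1}\ln Z\ge T_\beta(m)-\epsilon$.*

To prove (A) we use the pinning lemma [13]. For any law on $\{\pm1\}^N$ there is a set of at most $n^2$ spins such that, conditionally on them, the covariance matrix $\Sigma$ has mean $\|\Sigma\|_F^2$ at most $2N^2/n^2$. Hence some conditioned Gibbs measure $G$ has $\|\Sigma\|_F\le2N/n$ and

$$\ln Z\le\beta\langle H\rangle_G+\operatorname{Ent}G+(n^2+1)\ln2 .$$

Let $m$ be its mean. Divide $[-1,1]$ into $n$ equal intervals and round each $m_i$ to the nearest midpoint $\tilde m_i$. Let $P$ be the product law with mean $\tilde m$. The relative entropy of a spin of mean $m_i$ with respect to one of mean $\tilde m_i$ is at most $1/n$, so

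$$\beta\langle H\rangle_G+\operatorname{Ent}G=\beta H(m)+\sum_i\operatorname{ent}(m_i)+\big[\beta\langle H(\sigma-\tilde m)\rangle_G-D(G\|P)\big]+O(N/n).$$

For $n$ replicas put $Q_{ab}=(\sigma^a-\tilde m)\cdot(\sigma^b-\tilde m)/N$. The $P^{\otimes n}$-average of

$$\exp\Big[\beta\sum_aH(\sigma^a-\tilde m)-\frac{\beta^2N}4\sum_{a,b}Q_{ab}^2\Big]$$

has expectation one. Outside probability $e^{-KN}$ it is therefore at most $n^Ne^{KN}$ for all $n^N$ values of $\tilde m$. The Gibbs variational principle with trial law $G^{\otimes n}$ then bounds the square bracket above by

$$\frac{\beta^2N}4\big[\langle Q_{11}^2\rangle_G+n\langle Q_{12}^2\rangle_G\big]+\frac{N(K+\ln n)}n .$$

The bound on $\Sigma$ gives $\langle Q_{11}^2\rangle_G=(1-q)^2+O(1/n)$ and $\langle Q_{12}^2\rangle_G=O(1/n^2)$. Taking $n$ large proves (A).

The conclusions of (B) are stable under small changes of $\beta$, and of $m$ in the norm $|\cdot|/\sqrt N$. We may thus assume that $c$ is bounded away from one. We may also assume that $m$ is the block average of a spin configuration over a partition of the sites into a fixed number $k$ of blocks. There are at most $(2k)^N$ such vectors.

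Let $\mathcal B$ be the set of configurations with these block averages, and put $Y=\sum_{\sigma\in\mathcal B}e^{\beta H(\sigma-m)}$. Since $|\sigma-m|^2=N(1-q)$ on $\mathcal B$,

$$\ln\mathbb EY=NT_\beta(m)-\beta H(m)+O(\ln N).$$

Take two independent uniform elements of $\mathcal B$, with $Q=(\sigma-m)\cdot(\sigma'-m)/N$. If their empirical covariance in block $j$ is $Q_j$, Pinsker's inequality, applied conditionally on $\sigma'$, bounds their empirical mutual information there from below by $Q_j^2/2\chi_j$. By the method of types and Cauchy–Schwarz, each value of $Q$ has probability at most $N^{O(1)}\exp[-NQ^2/2(1-q)]$. Since $c<1$, this beats the correlation factor $\exp(N\beta^2Q^2/2)$ in $\mathbb EY^2$.

Fix $\delta>0$. Let $\mathcal A$ be the set of couplings for which $Y\ge\mathbb EY/2$ and $\langle Q^2\rangle\le\delta^2$ in the Gibbs measure defined by $Y$. The Paley–Zygmund and Markov inequalities give $\mathbb P(\mathcal A)\ge N^{-O(1)}$. Following an argument of Talagrand (see [14]), we use Gaussian concentration in the form

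$$\mathbb P\big(\operatorname{dist}_F(J,\mathcal A)>d\big)\le e^{-Nd^2/8}/\mathbb P(\mathcal A).\tag{23}$$

For $d$ large in terms of $K$ and $k$ only, a union bound provides, for every $m$, a matrix $J_0\in\mathcal A$ within distance $d$ of $J$. Let $G$ be the Gibbs measure on $\mathcal B$ for $J_0$. The Frobenius norm in (B) is then at most $\delta N$, and $|\langle\sigma\rangle_G-m|^2\le\delta N$. Expanding $H(\sigma)$ around $m$ gives

$$\beta\langle H\rangle_G+\operatorname{Ent}G\ge NT_\beta(m)-\beta N(L\sqrt\delta+d\delta)-O(\ln N).$$

Taking $\delta$ small proves (B).

The stationary points of $T_\beta$ and the Hessian of $-NT_\beta$ are given by

$$\beta Jm=h+cm,\qquad\mathcal H=\operatorname{diag}(1/\chi_i)+c-\beta J-2\beta^2mm^{\mathsf T}/N.\tag{24}$$

At a stationary point, $U=\partial_\beta T_\beta=H(m)/N+\beta(1-q)^2/2$. Conditionally on $Jm$, with $\hat m=m/|m|$, we can write

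$$J=X+\hat m\xi^{\mathsf T}+\xi\hat m^{\mathsf T},\qquad|\xi|\le C(\|X\|+|Jm|/|m|),\tag{25}$$

where $X$ is a GOE matrix whose compression to $m^\perp$ is that of $J$.

Put $M(\chi')=\operatorname{diag}(1/\chi'_i)+c-\beta X$ for $\chi'\in(0,1]^N$. Given $c_0<1$, there is $\delta>0$ such that, uniformly for $c\le c_0$ and with probability tending to one,

$$M(\chi')\succeq\delta\ \text{ whenever }|\chi'-\chi|\le\delta\sqrt N,\qquad\ln\det M(\chi)=-\sum_i\ln\chi_i+\frac{Nc^2}{2\beta^2}+o(N).\tag{26}$$

For the first claim, the Sudakov–Fernique inequality (used for a similar purpose in [15]) replaces $v\cdot Xv$ on the unit sphere by $2\,\mathbf g\cdot v/\sqrt N$, with $\mathbf g$ standard Gaussian. Completing the square, for $0<y<1$,

$$\mathbb E\sup_{\chi'}\lambda_{\max}(-M(\chi'))\le\mathbb E\sup_{\chi'}\frac{\beta^2}N\sum_i\frac{\mathbf g_i^2\chi_i'}{1-y}-c-y\le\frac{c+\sqrt3\beta^2\delta}{1-y}-c-y .$$

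At $y=1-\sqrt{c_0}$ this is at most $-y^2+O(\delta)$, and Gaussian concentration finishes the argument.

For the second claim, pass to a subsequence along which the empirical law of the $\chi_i$ converges, and put $\Gamma(y)=\overline{\chi/(1+y\chi)}$. Pastur's equation [16], which is uniform in the diagonal matrix, gives

$$N^{-1}\operatorname{tr}(M+y)^{-1}\to\Gamma(y'),\qquad y=y'+\beta^2\Gamma(y')-c.$$

The map $y'\mapsto y$ is a bijection of $[0,\infty)$ with derivative at least $1-c$. By the spectral gap and analyticity, this branch is the correct one for all $y\ge0$. Hence

$$N^{-1}\ln\det M+\overline{\ln\chi}\ \to\ \int_0^\infty[\Gamma(y)-\Gamma(y')]\,dy=\frac{\beta^2\Gamma(0)^2}2=\frac{c^2}{2\beta^2},$$

where the convergence is dominated by $C/(1+y)^2$. This proves (26).

The Kac–Rice formula gives the mean number of non-zero solutions with any measurable property. It is the integral over $m$ of the density of $\beta Jm$ at $h+cm$, times the conditional mean of $|\det\mathcal H|$ restricted to that property. The covariance of $\beta Jm$ is $s(1+\hat m\hat m^{\mathsf T})$, so the density equals

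$$2^{-1/2}\exp\Big[N\Big(\frac{\Delta^2}{4\beta^2}-\frac{c^2}{2\beta^2}\Big)\Big]\prod_i\gamma_s(h_i).$$

Multiplying by the determinant in (26) and by $dm=\prod_i\chi_i\,dh_i$ leaves

$$e^{N\Delta^2/4\beta^2+o(N)}\prod_i\gamma_s(h_i)\,dh_i .\tag{27}$$

For local maxima with $c\le c_0$ and $\|J\|\le L$, (27) is an upper bound on the intensity. Indeed, let $\mathcal A$ now be the set of matrices $X$ satisfying (26), and let $M_0$ be the matrix $M(\chi)$ at a nearly closest point of $\mathcal A$. Concavity of $\ln\det$ gives, on $\mathcal H\succeq0$,

$$\ln\det\mathcal H\le\ln\det M_0+C\sqrt N\big(1+\|X\|+\operatorname{dist}_F(X,\mathcal A)\big).$$

By (23) and the Gaussian tail of $\|X\|$, the exponential of the last term has mean $e^{o(N)}$.

We can now prove the upper bound on $\mathbb P(u_N\ge u)$. Take $K$ large, then $L$ so large that $\mathbb P(\|J\|>L)\le e^{-KN}$, then $\eta$ small and $\epsilon=\eta^2/2$. Let $m$ maximize $T_{\beta'}$ at $\beta'=\beta+\eta$. It lies in the open cube and is stationary. If (B) applies to $m$ at $\beta$, convexity in $\beta$ and (A) give

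$$\eta u_N\le\frac1N\ln\frac{Z(\beta')}{Z(\beta)}\le T_{\beta'}(m)-T_\beta(m)+\eta^2\le\eta\,(U_{\beta'}+\eta).\tag{28}$$

So $u_N\ge u$ forces a local maximum with $U_{\beta'}\ge u-\eta$. By (24) its moment $\overline{h^2}$ is bounded. Its $q$ is bounded away from zero, because $U_{\beta'}\le(Lq+\beta')/2$. For $\beta\le1$, (B) always applies, and this bound on $q$ ensures $\beta'^2(1-q)\le c_0<1$ for small $\eta$.

For $\beta>1$ both conditions hold unless $\beta'^2(1-q)>3/4$. In that case $q\le1-1/2\beta^2$. Combining (A) with $\ln Z(\beta')\ge N\beta'u_N$ then forces

$$\|J\|\ge\frac{2u-C_\beta}{1-1/2\beta^2}.$$

Since $\mathbb P(\|J\|\ge2+x)\le2e^{-Nx^2/4}$ and $\Omega(u)\sim u^2$, this event is negligible after enlarging $u_0$.

It remains to integrate (27), at $\beta'$, over a weakly compact set of empirical laws. Relative to a product Gaussian of variance larger than $\beta'^2$, the integrand is the exponential of $N$ times an upper semicontinuous function of the empirical law. The theorems of Sanov and Varadhan bound the exponent by $-\inf I_{\beta'}$ over this set. Letting $\eta\to0$, by joint lower semicontinuity, and then $K\to\infty$, we obtain

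$$\limsup_{N\to\infty}N^{-1}\ln\mathbb P(u_N\ge u)\le-\Omega(u).\tag{29}$$

For $\beta\le1$, repeat (28) with the maximizer at $\beta-\eta$. Since $w>1$, every stationary point there has $\partial_\beta T\ge(\beta-\eta)/2$. We get $u_N\ge\beta/2-3\eta/2$ outside probability $e^{-KN}$, for arbitrary $K$. Deviations below $\beta/2$ are thus superexponentially rare.

For the lower bound, fix a minimizer $\mu$ with $U(\mu)=u$ and call its overlap $q_*$. Let $\mathcal M$ be the set of $m$ whose fields have empirical law within $o(1)$ of $\mu$ in the 2-Wasserstein distance. The $o(1)$ is taken slow enough that $\mu^{\otimes N}(\mathcal M)\to1$. We count the stationary points in $\mathcal M$ of

$$\tilde T=T_\beta-\Lambda(q-q_*)^2,$$

with $\Lambda$ a large constant. The penalty replaces $c$ by $c+4\Lambda(q-q_*)$ in (24), which is $c+o(1)$ on $\mathcal M$. It also adds $8\Lambda mm^{\mathsf T}/N$ to the Hessian. At every such point $T_\beta(m)=\Phi(1)+o(1)$.

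Condition on $m\in\mathcal M$ being stationary. With probability tending to one, $\|J\|\le L$ for a constant $L$, and (26) holds. For unit vectors $v$, the rank-two term in (25) contributes at most $\delta/4+C'(v\cdot\hat m)^2$ to the quadratic form. For $\Lambda$ large the penalty absorbs the second term. Hence, for some $\rho>0$, the Hessian $\tilde{\mathcal H}$ of $-N\tilde T$ is at least $\delta/3$ at all points of the cube within $\rho\sqrt N$ of $m$. So $m$ is the only stationary point in that ball. At $m$, the difference $\tilde{\mathcal H}-M(\chi)$ has trace norm $o(N)$, and therefore $\ln\det\tilde{\mathcal H}\ge\ln\det M(\chi)-o(N)$.

Under the same conditioning put $t=\sigma\cdot m/Nq$ and $y=\sigma\cdot h/N$. The variable $\beta H(\sigma)/N$ is Gaussian, with mean $ty-t^2q\Delta/2+o(1)$ and variance $\beta^2(1-t^2q)^2/2N$. By Chernoff's bound, the entropy per spin of the configurations with given $(t,y)$ is asymptotically at most

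$$\inf_{\kappa,\kappa'}\big\{\overline{\ln2\cosh(\kappa'h+\kappa m)}-\kappa tq-\kappa'y\big\}.$$

Choosing $\kappa'=t$ bounds the exponent of their contribution to the conditional mean of $Z$ by $\Phi(t)$. At $t=\pm1$, a small change of $\kappa'$ improves the bound strictly unless $y=\pm qw$. By (18), only $(t,y)=\pm(1,qw)$ can reach the exponent $\Phi(1)$. At these two points the weight $e^{\beta H}$ shifts the mean of $H/N$ to $u$, and deviations from $u$ have a Gaussian cost.

Fix $0<\epsilon<\rho^2/5$. Let $\mathcal E$ be the set of $\sigma$ for which $|\sigma\cdot m|/N$ differs from $q_*$, or $H(\sigma)/N$ differs from $u$, by more than $\epsilon$. Let $Z_{\mathcal E}$ be its contribution to $Z$. By compactness and Markov's inequality there is $\delta_1>0$ such that, for every $\epsilon_1>0$,

$$Z\le e^{N(\Phi(1)+\epsilon_1)},\qquad Z_{\mathcal E}\le e^{N(\Phi(1)-2\delta_1)}\tag{30}$$

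with conditional probability tending to one.

Call a stationary point in $\mathcal M$ *good* if $\|J\|\le L$, (30) holds, and it is the only stationary point in its ball. Let $\mathcal N$ be the number of good points. On $\mathcal M$ the measure (27) equals $e^{-NI(\mu)+o(N)}\mu^{\otimes N}$, so

$$\mathbb E\mathcal N\ge e^{-N\Omega(u)-o(N)}.\tag{31}$$

Choose $\epsilon_1\ll\min(\delta_1,\epsilon^2)$, and suppose that (B) holds with accuracy $\epsilon_1$. If a good point $m$ exists, then $Z\ge e^{N(\Phi(1)-2\epsilon_1)}$. Its set $\mathcal E$ has Gibbs weight at most $e^{-N\delta_1}$, and hence $|u_N-u|\le2\epsilon$.

Let $m'$ be any good point, with law $G$ from (B). By (30), the relative entropy of $G$ with respect to the Gibbs measure is at most $3\epsilon_1N$, so $G(\mathcal E)<1/2$. By Chebyshev's inequality, $|(\sigma-m')\cdot m|\le\epsilon N$ with $G$-probability greater than $1/2$. Therefore $|m\cdot m'|\ge N(q_*-2\epsilon)$, and one of $\pm m'$ lies in the ball of $m$. Since $\tilde T$ is even, $m'=\pm m$.

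Thus $\mathcal N\le2$ when (B) holds. In every case $\mathcal N\le(1+2/\rho)^N$, by packing. It follows that

$$\mathbb E\mathcal N\le2\,\mathbb P(|u_N-u|\le2\epsilon)+(1+2/\rho)^Ne^{-KN}.$$

With $K$ large, (31) gives the lower bound matching (29). This proves the tail statement in (iv). It also proves (i) once we know that $\Omega>0$ on $u>\beta/2$, for then $u_N\to\beta/2$ in probability. That positivity follows from the behavior near $\beta/2$, which we study next.

For the Gaussian trial law $\mu=\gamma_v$, integration by parts gives $w=rc$, and so

$$I=\frac{r-1-\ln r}2-\frac{c^2(r-1)^2}{4\beta^2}.\tag{32}$$

As $v\to0$ we have $U\downarrow\beta/2$, $r\to\beta^{-2}$ and $I\to\Omega_0$.

Conversely, let $\beta<1$ and $u\downarrow\beta/2$. Since $w>1$, the minimizers have $q\to0$. Put $y=\sqrt r\ge1/\beta$, which stays bounded. The first bound in (8), with $0<\Delta\le\beta y-c$, gives

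$$I\ge\frac{y^2-1}2-\ln y-\frac{(y-\beta)^2}4-o(1).$$

The main term increases for $y\ge1/\beta$ and equals $\Omega_0$ at $y=1/\beta$. This proves (6). Note that

$$\Omega_0=\frac12\int_2^{\beta+1/\beta}\sqrt{x^2-4}\,dx,$$

which is the cost of moving the top GOE eigenvalue to $\beta+1/\beta$ [17].

At $\beta=1$ the Gaussian trial law has $r-1=2q+O(q^2)$ and $U-1/2\sim q^2/2$, and (32) gives $I\sim2q^3/3$. This is the upper bound on $\Omega$ in (7).

For a minimizer, $z\ge m^2/3$ gives $\omega\ge q/3$, so $q\to0$ as $x=q\omega/2\to0$. By (11), $0\le\operatorname{Cov}(\zeta,\zeta-g)=1-w(1-q)$, whence $\omega$ and $\Delta=\omega+q$ are $O(q)$. From $\nu[g]=\Delta$ and $\nu[\chi]\ge1-3\omega$ we get $\alpha,\theta=O(q)$. The exponent in (9) then lies between $0$ and $Ch^2$, so $h/\sqrt q$ converges to a standard Gaussian with all its moments. Therefore $\omega\sim q$, $\Delta\sim2q$ and $g=g(0)+O(qh^2)$. By (12),

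$$r-1=\Delta+\nu[zg]=\Delta+2q^2(1+o(1)).$$

Inserting this in (8) gives

$$I\ge\frac{(r-1)^2-\Delta^2}4-\frac{(r-1)^3}6=\frac23q^3(1+o(1)).$$

Since $x\sim q^2/2$, the first law in (7) follows.

We finally recover the replica formula. Put $q=s/\beta^2$, $\alpha=2a$, $B=2b-2a^2/s$ and $\ell=\lambda\beta q$. Then (4) becomes

$$\mathcal S_\lambda=\frac{\beta\lambda-\ell q}2-\alpha(1-q)-\frac{(\alpha-\ell/2)^2}{\beta^2}-Bq+\ln\int e^{\alpha hm/s+Bm^2}\,d\gamma_s .$$

The infimum over $B$ of the last two terms is the supremum of $\alpha w/\beta^2-D(\mu\|\gamma_s)$ over laws with $\overline{m^2}=q$. At fixed $\mu$, the maximum over $\alpha$ is attained at $2\alpha=\Delta+\ell$ and equals $\lambda U-I$. Hence

$$\sup_s\,\sup_a\,\inf_b\,\mathcal S_\lambda=\sup_\mu\,[\lambda U(\mu)-I(\mu)].\tag{33}$$

Varadhan's lemma applies because $|u_N|\le\|J\|/2$, so (i) and (33) give (ii). The second law in (7) follows from the first. For $\beta>1$, the samples and the laws with energy at most $u_0$ contribute at most $\lambda u_0+C$, by (8). This is negligible for large $\lambda$, which completes (iv).

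For $\beta<1$, the formula $S=\beta\lambda/2$ holds exactly up to

$$\lambda_c=\min_{u>\beta/2}\frac{\Omega(u)}{u-\beta/2}>0.$$

The minimum is attained because the ratio diverges at both ends, and so the slope of $S$ jumps at $\lambda_c$. This completes (iii) and confirms the first-order line of [1]. The description of the rate function given there must however be amended. Near the typical energy $\Omega$ is infinite on one side only, and on the other side it tends to $\Omega_0$. It is not convex, and the Legendre transform of $S$ yields only its convex envelope.

Two questions remain open here. First, for $T<T_c$ the energies between the typical one and $u_0$ are not covered. Replica symmetry is expected to break in part of that range [1], and $u_0$ has not been optimized. Second, (7) takes $N\to\infty$ before $x\to0$. It is consistent with the $N^{1/3}$ energy fluctuations at $T_c$ discussed in [1], but it does not prove them.

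---

[1] T. Rizzo, *A replica trick for rare samples*, arXiv:1403.1828.

[2] M. Talagrand, J. Stat. Phys. **126**, 837 (2007).

[3] J. Boursier, arXiv:2607.29330.

[4] Y. R. Pei, arXiv:2610.06490.

[5] H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, arXiv:2603.06368.

[6] H. Du and B. Huang, arXiv:2607.02172 and arXiv:2608.08752.

[7] D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag. **35**, 593 (1977); A. J. Bray and M. A. Moore, J. Phys. C **13**, L469 (1980).

[8] T. Rizzo, arXiv:cond-mat/0403261.

[9] Z. Fan, S. Mei and A. Montanari, arXiv:1808.07890; D. Belius, F. Concetti and G. Genovese, arXiv:2401.08529.

[10] W.-K. Chen, D. Panchenko and E. Subag, arXiv:1812.05066; D. Belius, arXiv:2204.00681.

[11] B. Huang and M. Sellke, *A constructive proof of the spherical Parisi formula* (2023); B. Huang, *Capacity threshold for the Ising perceptron* (2024).

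[12] E. Bolthausen, *A Morita type proof of the replica-symmetric formula for SK* (2018).

[13] A. Montanari, *Estimating random variables from random sparse observations* (2008); P. Raghavendra and N. Tan, Proc. SODA (2012).

[14] P. Carmona and Y. Hu, Probab. Theory Relat. Fields **124**, 431 (2002).

[15] M. Celentano, *Sudakov–Fernique post-AMP, and a new proof of the local convexity of the TAP free energy* (2022).

[16] L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972).

[17] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001).
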